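\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hh}{\widehat h}
\newcommand{\hchi}{\widehat\chi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{expo}{Exponential Inequality}
\newtheorem*{binomial}{Binomial Inequalities}
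\newtheorem*{ranks}{Rank Inequalities}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title{Purity and rank of complexes and differential modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free complex over a local ring of dimension $d$ is called pure if each of its
differentials vanishes to a single order along an ideal primary to the maximal
ideal. We settle three rank problems under this hypothesis, in every
characteristic. Pure complexes have rank exponential in $d$, as Iyengar and
Walker asked for all complexes. Pure differential modules with a free flag have
rank at least $2^d$, the bound proposed by Avramov, Buchweitz, and Iyengar; without
a flag the rank is at least $2^{d/2}$. Graded algebras with a pure resolution
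satisfy the Buchsbaum--Eisenbud--Horrocks conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative noetherian local ring of dimension $d\ge1$. How small can
a free complex over $R$ be, if its homology is non-zero and of finite length?
For resolutions, Buchsbaum and Eisenbud \cite{BE} and Horrocks \cite{Ha} predicted
that the $i$th module has rank at least $\binom di$. Avramov, Buchweitz, and
Iyengar \cite{ABI} placed this problem, together with those of Carlsson and
Halperin on group actions, in the setting of \emph{differential modules}, that is,
of modules with an endomorphism of square zero. They conjectured the lower bound
$2^d$ for the rank when the endomorphism has a strictly upper triangular matrix,
and proved the bound $2d$ when $R$ contains a field.

For resolutions over regular rings containing a field, the bound $2^d$ is due to
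Walker \cite{Wa} and to VandeBogert and Walker \cite{VW}. VandeBogert \cite{VB} has
proved it for triangular differential modules over regular rings of characteristic
$2$. In all other characteristics it fails for complexes, by examples of Iyengar
and Walker \cite{IW}. They ask whether the rank is at least $a^d$ for some constant
$a>1$; in characteristic zero the general bounds in the literature are linear in
$d$. The binomial bounds are open even for cyclic modules over polynomial rings.

We treat these problems for \emph{pure} complexes. The model is a complex of graded
free modules with homology of finite length, of the form
\[
0\longrightarrow S(-t_l)^{\beta_l}\longrightarrow\cdots\longrightarrow
S(-t_1)^{\beta_1}\longrightarrow S(-t_0)^{\beta_0}\longrightarrow0
\quad\text{with}\quad t_0<t_1<\cdots<t_l\,.
\]
Nothing is assumed about $l$, about the shifts $t_i$, or about the position of the
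homology. Section \ref{sec:pure} defines purity over every local ring, by means of
integral closure. The basic examples of Iyengar and Walker are pure, so the bound
$2^d$ fails in this class. Their question has a positive answer for it.

\begin{expo}
Every non-zero bounded pure complex $F$ over $R$ satisfies
\[
\rank_RF\ge 7^{\lfloor d/50\rfloor}\quad\text{and}\quad \rank_RF\ge(1.01)^d\,.
\]
\end{expo}

When a pure complex carries a product, not necessarily associative, the ranks in
the Koszul complex are exact lower bounds. In particular, one has:

\begin{binomial}
Let $S$ be a standard graded algebra over a field and $I\ne S$ a homogeneous ideal
such that $S/I$ has a finite pure resolution, with shifts $t_i$ and Betti numbers
$\beta_i$. For $c=\dim S-\dim S/I$ one has
\[
\beta_i\ge\binom ci\quad\text{for all }i\,,\qquad\text{and}\qquad
t_{i+j}\le t_i+t_j\quad\text{for }i+j\le c\,.
\]
If $\beta_i=\binom ci$ for one $i$ with $0<i<c$, then $I$ is generated by $c$
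elements.
\end{binomial}

A differential module has only one differential, so purity asks more of it. The
model here is a square-zero matrix whose entries are forms of one and the same
degree. The conjecture of \cite{ABI} holds for such modules.

\begin{ranks}
Every pure differential $R$-module $D$ satisfies
\[
\rank_RD\ge\begin{cases}2^d&\text{when $D$ admits a free flag;}\\
2^{d/2}&\text{in general.}\end{cases}
\]
Neither bound can be improved in this generality.
\end{ranks}

All three proofs use purity in an essential way. We do not answer the question of
Iyengar and Walker for arbitrary complexes, nor do we prove the binomial bounds for
arbitrary modules, or the conjectures of Carlsson and Halperin.

Our basic tool is borrowed from Boij--S\"oderberg theory. Eisenbud and Schreyer
\cite{ES} test resolutions against line bundles on products of projective spaces.
Eisenbud and Erman \cite{EE} extended their method to complexes, and Iyengar, Ma,
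and Walker \cite{IMW} used the Frobenius morphism to extend it to singular rings.
Sections \ref{sec:asymptotic} and \ref{sec:windows} develop from scratch what we
need of this. The resulting inequalities are homogeneous in the Betti numbers, so
they must be supplemented by some information on scale. We extract it from a unit
element. In Section \ref{sec:binomial} the unit of a product forces the shifts to
be subadditive, and a count of lattice paths turns subadditivity into binomial
coefficients. In Sections \ref{sec:exponential} and \ref{sec:matrices} the unit is
an identity endomorphism.

\section{Pure complexes}\label{sec:pure}

Throughout, $(R,\fm)$ is a commutative noetherian local ring of dimension $d\ge1$.
We write $I_\rho(\partial)$ for the ideal of $\rho\times\rho$ minors of a map
$\partial$ of finite free modules, and a bar denotes integral closure of ideals.
Our reference for the latter is \cite{HuS}.

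\begin{chunk}\textit{Purity.}\label{def:pure}
A complex $F$ of finite free $R$-modules is \emph{pure} if there exist an
$\fm$-primary ideal $\fa$, a strictly increasing sequence of integers
$(t_i)_{i\in\BZ}$, and integers $\rho_i\ge0$, such that with $g_i=t_i-t_{i-1}$ one
has
\[
\rank F_i=\rho_i+\rho_{i+1}\,,\qquad
I_1(\partial_i)\subseteq\overline{\fa^{g_i}}\,,\qquad
\fa^{g_i\rho_i}\subseteq\overline{I_{\rho_i}(\partial_i)}
\]
for each $i$. Such a complex is minimal. It is split exact on the punctured
spectrum, so its homology modules have finite length.

A differential module $(D,\delta)$, free of rank $s>0$, is \emph{pure} if the
complex
\[
\cdots\longrightarrow D\xrightarrow{\ \delta\ }D\xrightarrow{\ \delta\ }D
\longrightarrow\cdots
\]
is pure with $t_i=i$ and $\rho_i=s/2$. It \emph{admits a free flag} if $\delta$
has a strictly upper triangular matrix in some basis.
\end{chunk}

\begin{example}\label{ex:graded}
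Let $R$ be the localization of a standard graded algebra $S$ over a field at its
irrelevant ideal. A bounded graded complex with $F_i=S(-t_i)^{\beta_i}$, increasing
shifts, and homology of finite length yields a pure complex over $R$, with
$\fa=\fm$. Indeed, it is split exact away from $\fm$. If $\partial_i$ has rank
$\rho_i>0$ there, then $I_{\rho_i}(\partial_i)$ is $\fm$-primary and generated by
forms of degree $g_i\rho_i$, so it is a reduction of $\fm^{g_i\rho_i}$.

Similarly, let $\delta$ be a square-zero matrix of forms of degree $g\ge1$, with
homology of finite length. If $\delta$ is strictly upper triangular, or if $S$ is a
polynomial ring, then the differential module is contractible at every prime other
than $\fm$, see \cite[2.3 and 1.6]{ABI}. It is therefore pure, with $\fa=\fm^g$.
\end{example}

\begin{example}\label{ex:IW}
Let $S$ be a polynomial ring in $2m$ variables over a field $k$ of characteristic
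zero. The complex of \cite[\S4]{IW} is the minimal resolution of the cone of a
symplectic form in $\operatorname{Ext}^2_S(k,k)$. Multiplication by this form has
maximal rank in each degree, so the complex is pure, with shifts
$0,1,\dots,m,m+2,\dots,2m+2$. Its rank is $\binom{2m+2}{m+1}$, which is less than
$2^{2m}$ for $m\ge4$.
\end{example}

\begin{chunk}\textit{Pure sequences.}\label{def:sequence}
A \emph{base} of dimension $n$ is an integral projective variety $Z$ over an
algebraically closed field of positive characteristic, equipped with a finite
surjective morphism to $\BP^n$. We write $\cO(a)$ for the pullback of
$\cO_{\BP^n}(a)$. A base contains bases of all smaller dimensions: take suitable
components of the preimages of linear subspaces.

A \emph{pure sequence} on $Z$ is a complex $\cP$ with
$\cP_i=\cO(-t_i)^{\beta_i}$, where $(t_i)_{i\in\BZ}$ is strictly increasing, such
that the fiber of $\cP$ at each point of $Z$ is exact. By Nakayama's Lemma $\cP$ is
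locally split exact. Thus $\cZ_i=\Ker(\cP_i\to\cP_{i-1})$ is a vector bundle, and
there are exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow\cZ_i\longrightarrow\cP_i\longrightarrow\cZ_{i-1}\longrightarrow0\,.
\end{equation}
\end{chunk}

\begin{chunk}\textit{Specialization.}\label{specialization}
Let $X$ be a projective scheme of dimension at least $n$ over a field, with an
ample and globally generated line bundle $\cO(1)$. Suppose given finitely many
morphisms between finite sums of the bundles $\cO(a)$, finitely many identities
among them, and lower bounds for their ranks that hold at every point of $X$. Then
data of the same kind exist on some base of dimension $n$.

To see this, make the field algebraically closed and restrict to a closed
subvariety of dimension $n$. Now $n+1$ general sections of $\cO(1)$ define a finite
surjective morphism to $\BP^n$. In positive characteristic we are done. In
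characteristic zero, descend everything to a finitely generated subring of the
field. After inverting an element of that ring, the morphism to projective space is
finite and surjective, the identities hold, and the degeneracy loci are empty. Take
the geometric fiber over a closed point, and in it a reduced irreducible component
that maps onto $\BP^n$.
\end{chunk}

\begin{proposition}\label{prop:model}
Let $n$ be an integer with $0\le n\le d-1$.
\begin{enumerate}[\rm(1)]
\item If $F$ is a bounded pure complex over $R$, then some base of dimension $n$
carries a pure sequence with $\beta_i=\rank F_i$ for all $i$.
\item If $D$ is a pure differential module of rank $s$, then some base of dimension
$n$ carries a pure sequence with $\cP_i=\cO(-i)^s$, whose differentials are the
twists of one morphism $\alpha\colon\cO^s\to\cO(1)^s$. When $D$ admits a free flag,
one may assume that $\cZ_0=\Ker\alpha$ has a non-zero global section.
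\end{enumerate}
\end{proposition}

\begin{proof}
We treat both cases at once, in the notation of \ref{def:pure}. Let
$A\subseteq R[T]$ be generated over the Rees algebra $R[\fa T]$ by the entries of
the finitely many matrices $T^{g_i}\partial_i$. These entries are integral over
$R[\fa T]$, so $A$ is a finite extension of it. The analytic spread of $\fa$ equals
$d$, hence $X=\Proj(A/\fm A)$ has dimension $d-1$. The elements $aT$ with $a\in\fa$
have no common zero on $X$, so $\cO(1)$ is an ample line bundle generated by them.

The matrices $T^{g_i}\partial_i$ define on $X$ a complex with terms
$\cO(-t_i)^{\beta_i}$. Let $a$ be in $\fa$. An equation of integral dependence of
$a^{g_i\rho_i}$ over $I_{\rho_i}(\partial_i)$ shows that $aT$ lies in the radical of
the ideal $I_{\rho_i}(T^{g_i}\partial_i)$ of $A$. Thus the $i$th differential has
rank at least $\rho_i$ at every point of $X$. Since $\beta_i=\rho_i+\rho_{i+1}$,
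these bounds imply that every fiber is exact. Now apply \ref{specialization}.

When $D$ admits a free flag, choose a basis in which the first column of $\delta$
is zero. The same then holds for $\alpha$.
\end{proof}

\section{Asymptotic cohomology}\label{sec:asymptotic}

In this section $Z$ is a base of dimension $n$ and characteristic $p$.

\begin{chunk}\textit{Test bundles.}
Multiplication of binary linear forms is a finite surjective morphism
$(\BP^1)^n\to\BP^n$, under which $\cO(1)$ pulls back to $\cO(1,\dots,1)$. Let $Y$ be
a reduced irreducible component of $Z\times_{\BP^n}(\BP^1)^n$ of dimension $n$. The
projections $\nu\colon Y\to Z$ and $\pi\colon Y\to(\BP^1)^n$ are finite and
surjective.

Let $z=(z_1,\dots,z_n)$ be in $\BZ[1/p]^n$, and let $q$ range over the powers of $p$
for which $qz$ is integral. Let $\Phi_q$ be the absolute $q$th power Frobenius
morphism of $Z$. For a vector bundle $\cE$ on $Z$ set
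\[
\cE[q,z]=\nu^*\Phi_q^*\cE\otimes\pi^*\cO(qz_1,\dots,qz_n)\,,\qquad
\hh^i(\cE;z)=\limsup_{q\to\infty}\frac{h^i(Y,\cE[q,z])}{q^n\deg\pi}\,.
\]
The functor $\cE\mapsto\cE[q,z]$ is exact on vector bundles.

For $z\in\BR^n$ and $a\in\BR$ set
\[
p_z(a)=\prod_{j=1}^n(z_j-a)\,,\qquad
\varphi^i(z,a)=\begin{cases}|p_z(a)|&\text{if $z_j<a$ for exactly $i$ indices $j$;}\\
0&\text{otherwise.}\end{cases}
\]
The functions $\varphi^i$ are continuous.
\end{chunk}

\begin{lemma}\label{lem:line}
For all integers $a$ and $i$ one has
\[
h^i(Y,\cO(-a)[q,z])=\varphi^i(z,a)\,q^n\deg\pi+O(q^{n-1})\,.
\]
\end{lemma}

\begin{proof}
By the projection formula, we must compute the cohomology of $\pi_*\cO_Y$ twisted by
$\cO(q(z_1-a),\dots,q(z_n-a))$. For large $m$ there is an injection
$\cO(-m,\dots,-m)^{\deg\pi}\to\pi_*\cO_Y$ whose cokernel has support of dimension
less than $n$. The twists of the cokernel have cohomology of dimension $O(q^{n-1})$,
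see \cite[1.2.33]{La}. The K\"unneth formula gives the result for the subsheaf.
\end{proof}

\begin{chunk}\textit{Euler characteristics.}\label{euler}
Let $K(Z)$ be the Grothendieck ring of vector bundles on $Z$, tensored with $\BQ$,
and let $y$ be the class of $\cO(-1)$. The Koszul complex on the coordinates of
$\BP^n$ gives $(1-y)^{n+1}=0$. If $[\cE]=\sum_ac_ay^a$ with $c_a\in\BQ$, then Lemma
\ref{lem:line} yields
\[
\hchi(\cE;z):=\lim_{q\to\infty}\frac{\chi(Y,\cE[q,z])}{q^n\deg\pi}
=\sum_ac_a\,p_z(a)\,.
\]
\end{chunk}

\begin{proposition}\label{prop:test}
Let $\cdots\to\cN_2\to\cN_1\to\cE\to0$ be an exact sequence of vector bundles on
$Z$, with $\cN_j=\bigoplus_a\cO(-a)^{b_{j,a}}$.
\begin{enumerate}[\rm(1)]
\item If $\cN_j$ is a sum of copies of $\cO(-z_j)$ for $j=1,\dots,n$, then
$\hh^i(\cE;z)=0$ for $i>0$. Hence $\hh^0(\cE;z)=\hchi(\cE;z)$ when the latter is
defined.
\item If $\cE$ has a non-zero global section and each $z_j$ is non-negative, then
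$\hh^0(\cE;z)\ge z_1\cdots z_n$.
\item If $\cE$ has a non-zero global section, then for all real numbers $z_j\ge0$
one has
\[
z_1\cdots z_n\le\sum_{j=1}^{n+1}\sum_ab_{j,a}\,\varphi^{j-1}(z,a)\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Cut the resolution into exact sequences $0\to\cK_j\to\cN_j\to\cK_{j-1}\to0$ of
vector bundles, with $\cK_0=\cE$. They give
\[
\hh^i(\cK_{j-1};z)\le\hh^i(\cN_j;z)+\hh^{i+1}(\cK_j;z)\,.
\]
Cohomology on $Y$ vanishes above degree $n$, so iteration yields
\begin{equation}\label{eq:chase}
\hh^i(\cE;z)\le\sum_{j=1}^{n+1-i}\hh^{i+j-1}(\cN_j;z)\,.
\end{equation}

In (1) one has $p_z(z_j)=0$, so for $i>0$ all the summands vanish by Lemma
\ref{lem:line}.

In (2) the section is non-zero at the generic point of $Z$. Since $Y$ is integral
and dominates $Z$, it induces an injection $\cO[q,z]\to\cE[q,z]$. Apply Lemma
\ref{lem:line} with $a=0$.

For $z\in\BZ[1/p]^n$, part (3) follows from (2), from \eqref{eq:chase} with $i=0$,
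and from Lemma \ref{lem:line}. It extends to real $z$ by continuity.
\end{proof}

\section{Windows}\label{sec:windows}

Here $\cP$ is a bounded pure sequence on a base of dimension $c-1$. We express its
ranks as sums of non-negative terms indexed by lattice paths. The formula is a
version of the decomposition into pure diagrams in \cite{EE}, with the
Herzog--K\"uhl numbers \cite{HK} expanded by the recursion for divided differences.

\begin{chunk}\textit{Lengths and weights.}
A \emph{window} is an interval of integers $W=[a,b]$ with $a<b$. Its \emph{steps}
are the $b-a$ windows $[j,j+1]$ contained in it, and its \emph{length} is
$\ell(W)=t_b-t_a$. For a polynomial $f(x)$ set
\[
L_a(f)=\sum_{j\le a}(-1)^{a-j}\beta_jf(t_j)\,.
\]
The \emph{weight} of $W$ is the number
\[
u[a,b]=L_a\bigg(\prod_{a<j<b}(t_j-x)\bigg)\,.
\]
\end{chunk}

\begin{lemma}\label{lem:weights}
The weights have the following properties.
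\begin{enumerate}[\rm(1)]
\item $\beta_i=u[i-1,i]+u[i,i+1]$.
\item $(t_b-t_a)\,u[a,b]=u[a-1,b]+u[a,b+1]$.
\item If $b-a\le c$, then $u[a,b]\ge0$. More precisely, after restriction to a base
of dimension $b-a-1$ one has
\[
u[a,b]=\hh^0(\cZ_a;\,t_{a+1},\dots,t_{b-1})\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
One has $L_a(f)+L_{a-1}(f)=\beta_af(t_a)$, and $f=1$ gives (1). For
$f=\prod_{a<j<b}(t_j-x)$ the same identity gives
\[
u[a-1,b]=L_{a-1}\big((t_a-x)f\big)=L_a\big((x-t_a)f\big)\,.
\]
Adding $u[a,b+1]=L_a((t_b-x)f)$ yields (2).

By \eqref{eq:ses} one has $[\cZ_a]=\sum_{j\le a}(-1)^{a-j}\beta_jy^{t_j}$, so
$u[a,b]=\hchi(\cZ_a;t_{a+1},\dots,t_{b-1})$ by \ref{euler}. For (3), apply
Proposition \ref{prop:test}(1) to $\cdots\to\cP_{a+2}\to\cP_{a+1}\to\cZ_a\to0$.
\end{proof}

\begin{chunk}\textit{Paths.}\label{paths}
A \emph{path from $i$} is a chain of windows $W_1\subset\cdots\subset W_c$, where
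$W_k$ has $k$ steps and $i$ is in $W_1$. Starting from the point $i$, it grows $c$
times by one step to the left or to the right. Lemma \ref{lem:weights}(1), followed
by $c-1$ applications of part (2), gives
\begin{equation}\label{eq:paths}
\beta_i=\sum_{\text{paths from }i}\frac{u(W_c)}{\ell(W_1)\cdots\ell(W_{c-1})}\,.
\end{equation}
Every summand is non-negative, and exactly $\binom ci$ of the paths end at $[0,c]$.

Parts (2) and (3) of the lemma also show that if $u[0,c]$ is positive, then so is
$u(W)$ for every window $W\subseteq[0,c]$.
\end{chunk}

\section{Binomial inequalities}\label{sec:binomial}

In this section $S$ is a standard graded algebra over a field.

\begin{theorem}\label{thm:binomial}
Let $0\to F_l\to\cdots\to F_0\to0$ be a graded complex with $F_0=S$ and
$F_i=S(-t_i)^{\beta_i}$, where $0=t_0<\cdots<t_l$. Set $c=\dim S-\dim\HH(F)$.

Assume there is a homogeneous morphism of complexes $\mu\colon F\otimes_SF\to F$
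with $\mu(1\otimes v)=v$ for all $v\in F$. Then $l\ge c$ and the following hold.
\begin{enumerate}[\rm(1)]
\item $t_{i+j}\le t_i+t_j$ for all $i,j\ge0$ with $i+j\le c$.
\item $\beta_i\ge\binom ci$ for all $i$.
\item If $\beta_i=\binom ci$ for some $i$ with $0<i<c$, then $\beta_1=c$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem contains the Binomial Inequalities of the introduction. Indeed, when
$F$ resolves $S/I$, the multiplication of $S/I$ lifts to a homogeneous morphism
$\mu$. The map $\mu(1\otimes-)$ is homotopic to the identity by a homogeneous
homotopy, and that homotopy is zero because the shifts increase.
\end{remark}

\begin{remark}
Buchsbaum and Eisenbud \cite[1.4]{BE} derived the binomial bounds from an associative
and commutative product on the minimal resolution; such a product need not exist.
Erman \cite{Er} proved them, by Boij--S\"oderberg theory, for modules whose regularity
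is small compared with the degrees of their relations. Boocher, Huang, and Wolf
\cite{BHW} study the pure diagrams that obstruct this method in codimensions five and
six. Part (1) is a case of the subadditivity problem for shifts; see \cite{HS} and
\cite{KS} for earlier results.

The complex in the theorem may have homology in many degrees. Example \ref{ex:IW}
shows that the product cannot be dropped: there $t_{m+1}>t_m+t_1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:binomial}]
We may assume that $c\ge1$ and that the field is infinite. Linear forms that make up
a system of parameters for $\HH(F)$ cut out a subscheme of $\Proj S$ of dimension at
least $c-1$, disjoint from the support of $\HH(F)$. At its points all fibers of $F$
are exact. By \ref{specialization} we obtain a pure sequence $\cP$ on a base $Z$ of
dimension $c-1$, with the ranks and shifts of $F$; the shifts are extended to all
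$i\in\BZ$ in any strictly increasing way. We also obtain a morphism
$\mu\colon\cP\otimes\cP\to\cP$ that restricts to the identity on $\cP_0\otimes\cP$,
and each component of $\mu$ that was zero over $S$ is still zero.

The definition of weights gives
\begin{equation}\label{eq:unit}
u[0,c]=t_1\cdots t_{c-1}>0\,.
\end{equation}
Thus \eqref{eq:paths} yields $\beta_c>0$, that is, $l\ge c$.

(1) Assume $t_{i+j}>t_i+t_j$ for some positive $i,j$ with $i+j\le c$. The component
$F_j\otimes F_i\to F_{i+j}$ of $\mu$ is then zero, by degree. Restrict $\cP$ to a
base $Z'\subseteq Z$ of dimension $j-1$. Let $\cP_{\le a}$ denote the subcomplex of
terms of index at most $a$; it is quasi-isomorphic to $\cZ_a$ placed in homological
degree $a$. The inclusion $\iota\colon\cP_{\le i}\to\cP_{\le i+j-1}$ factors as
\[
\cO\otimes\cP_{\le i}\xrightarrow{\ \eta\otimes1\ }\cP_{\le j}\otimes\cP_{\le i}
\xrightarrow{\ \mu\ }\cP_{\le i+j-1}\,,
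\]
where $\eta\colon\cO=\cP_0\to\cP_{\le j}$ is the inclusion. In the derived category
of $Z'$, the morphism $\eta$ is an element of $\HH^j(Z',\cZ_j)$. That group vanishes,
because $\dim Z'=j-1$. It follows that $\iota$ is zero in the derived category.

Set $z=(t_{i+1},\dots,t_{i+j-1})$. We are dealing with bounded complexes of vector
bundles, so $\iota[q,z]$ is zero in the derived category as well, and induces zero
on hypercohomology. Therefore $h^0(\cZ_i[q,z])$ is at most the total dimension of
the hypercohomology of the cokernel of $\iota[q,z]$. The terms of this cokernel are
the $\cP_a[q,z]$ with $i<a<i+j$, and for these $p_z(t_a)=0$. Lemma \ref{lem:line} now
gives $\hh^0(\cZ_i;z)=0$, so $u[i,i+j]=0$ by Lemma \ref{lem:weights}(3). This
contradicts \eqref{eq:unit} and the last assertion of \ref{paths}.

(2) By (1), a window in $[0,c]$ with $k$ steps has length at most $t_k$. In view of
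\eqref{eq:unit}, each of the $\binom ci$ paths from $i$ that end at $[0,c]$
contributes at least $1$ to \eqref{eq:paths}.

(3) Equality has two consequences. First, each window in $[0,c]$ that contains $i$
and has $k<c$ steps has length exactly $t_k$. Second, $u[1,c+1]=0$. For
$0\le a<i\le b<c$, comparing the lengths of $[a,b]$ and $[a+1,b+1]$ gives
$t_{a+1}-t_a=t_{b+1}-t_b$. Hence $t_k=kt_1$ for $0\le k\le c$. Windows that start at
a negative index have weight zero. Thus only the $c$ paths ending at $[0,c]$
contribute to $\beta_1$, and each contributes $1$.
\end{proof}

\section{Exponential inequality}\label{sec:exponential}

\begin{theorem}\label{thm:exponential}
If $F$ is a non-zero bounded pure complex over $R$, then
\[
\rank_RF\ge7^{\lfloor d/50\rfloor}\,.
\]
\end{theorem}

\begin{remark}
The bound $(1.01)^d$ follows. For $d<50$ one has $\rank_RF\ge2>(1.01)^{d}$, and for
$d\ge50$ one has $\lfloor d/50\rfloor\ge d/100$ and $7>(1.01)^{100}$. We have not
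tried to optimize the constant. By Example \ref{ex:IW}, it cannot be raised to $2$.
\end{remark}

No product is available on $F$, and its first shifts may be very close together. We
use instead the identity of one of the bundles $\cZ_s$. The next lemma, a covering
argument of Vitali type, selects $s$.

\begin{lemma}\label{lem:cover}
Let $t_0<\cdots<t_l$ be given, with $l\ge1$, and let $k$ be a positive integer. There
exist $\sigma>0$ and $s$ with $0\le s<l$, such that every window $W\subseteq[0,l]$
that contains $[s,s+1]$ and has $j$ steps satisfies
\[
\ell(W)\ge j\sigma\quad\text{if }j\le k\,,\qquad\text{and}\qquad
\ell(W)\le104k\sigma\quad\text{if }j\le50k\,.
\]
\end{lemma}

\begin{proof}
Among the windows in $[0,l]$ with at most $50k$ steps, let $V$ be one of maximal
length. Define $\sigma$ by $\ell(V)=104k\sigma$; the second condition then holds for
every $s$.

Call a window in $[0,l]$ \emph{short} if it has $j\le k$ steps and length less than
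$j\sigma$. We need a step that lies in no short window. If there is none, choose a
minimal family of short windows that covers the steps of $V$. Their union has at most
$52k$ steps. When three intervals share a step, one of them lies in the union of the
other two; so by minimality each step belongs to at most two members of the family.
The lengths of the members thus add up to less than $2\cdot52k\sigma=\ell(V)$, which
is impossible.
\end{proof}

We also need a polynomial with real roots that is much larger at $0$ than on a given
interval. Estimates of this kind are familiar from the study of multiple zeros of
polynomials with bounded coefficients; compare \cite{BEK}.

\begin{lemma}\label{lem:polynomial}
For each $k\ge1$ there is a real polynomial $Q$ of degree $50k-1$, whose roots are
$1,\dots,k$ and $49k-1$ numbers in the open interval $(k,104k)$, such that
\[
4\,|Q(0)|\ge49^k\max_{k\le x\le104k}|Q(x)|\,.
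\]
\end{lemma}

\begin{proof}
Let $T_m$ be the Chebyshev polynomial of degree $m=49k-1$, and set
\[
Q(x)=T_m\Big(\frac{105k-2x}{103k}\Big)\prod_{j=1}^k(j-x)\,.
\]
The roots are as stated, and $|Q(x)|\le(104k)^k$ on $[k,104k]$. The number
$\lambda=(\sqrt{104}+1)/(\sqrt{104}-1)$ satisfies $(\lambda+\lambda^{-1})/2=105/103$,
so $T_m(105/103)\ge\lambda^m/2$. From $k!\ge(k/e)^k$ we get
\[
\frac{4\,Q(0)}{(104k)^k}\ge\frac2\lambda\Big(\frac{\lambda^{49}}{104\,e}\Big)^k\,.
\]
One has $1.217<\lambda<2$, whence $\lambda^{49}>15000>49\cdot104\,e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponential}]
Set $r=\rank_RF$ and $k=\lfloor d/50\rfloor$; we may assume $k\ge1$. Proposition
\ref{prop:model} provides a non-zero bounded pure sequence $\cP$ of total rank $r$ on
a base of dimension $n=50k-1$. A pure sequence breaks into a direct sum at each index
$i$ with $\cZ_i=0$. Passing to a summand and reindexing, we may assume that $\cP$ is
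concentrated in $[0,l]$, has total rank at most $r$, and satisfies $\cZ_i\ne0$ for
$0\le i<l$.

Choose $s$ and $\sigma$ by Lemma \ref{lem:cover}. The sequences
\[
\cdots\to\cP_{s+2}\to\cP_{s+1}\to\cZ_s\to0\quad\text{and}\quad
\cdots\to\cP_{s-1}^*\to\cP_s^*\to\cZ_s^*\to0
\]
are locally split exact. Hence $\cE=\cZ_s\otimes\cZ_s^*$ has a resolution with terms
\[
\cN_j=\bigoplus_{\substack{0\le a\le s<b\le l\\ b-a=j}}\cP_b\otimes\cP_a^*
=\bigoplus_{\substack{0\le a\le s<b\le l\\ b-a=j}}\cO(-(t_b-t_a))^{\beta_a\beta_b}
\qquad\text{for }j\ge1\,.
\]
The identity of $\cZ_s$ is a non-zero global section of $\cE$.

Let $z_1<\cdots<z_n$ be the roots of the polynomial $Q$ of Lemma
\ref{lem:polynomial}, multiplied by $\sigma$. Thus $z_j=j\sigma$ for $j\le k$.
Proposition \ref{prop:test}(3) gives
\begin{equation}\label{eq:main}
p_z(0)\le\sum_{\substack{0\le a\le s<b\le l\\ b-a\le50k}}
\beta_a\beta_b\,\varphi^{b-a-1}(z,t_b-t_a)\,.
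\end{equation}

Consider a summand, and set $j=b-a$ and $x=t_b-t_a$. If $j\le k$, then $x\ge z_j$ by
the choice of $s$. So either $p_z(x)=0$, or at least $j$ of the $z_i$ are less than
$x$. In both cases the summand is zero. If $j>k$ and the summand is not zero, then at
least $k$ of the $z_i$ are less than $x$, and hence $k\sigma<x\le104k\sigma$. As
$p_z(x)$ is a constant multiple of $Q(x/\sigma)$, Lemma \ref{lem:polynomial} yields
$|p_z(x)|\le4\cdot49^{-k}p_z(0)$.

Dividing \eqref{eq:main} by $p_z(0)>0$, we obtain
\[
49^k\le4\sum_{a\le s}\beta_a\sum_{b>s}\beta_b\le r^2\,.\qedhere
\]
\end{proof}

\section{Square-zero matrices}\label{sec:matrices}

\begin{theorem}\label{thm:rank}
Let $D$ be a pure differential $R$-module of rank $s$.
\begin{enumerate}[\rm(1)]
\item If $D$ admits a free flag, then $s\ge2^d$.
\item In any case, $s\ge2^{d/2}$.
\end{enumerate}
\end{theorem}

In view of Example \ref{ex:graded}, this has a concrete meaning. Let $A$ be an
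$s\times s$ matrix of forms of one positive degree in $d$ variables over a field, with
$A^2=0$ and $\Ker A/\operatorname{Im}A$ of finite length. Then $s\ge2^{d/2}$, and
$s\ge2^d$ if $A$ is strictly upper triangular.

\begin{remark}
Part (1) is Conjecture 5.3 of \cite{ABI} for pure differential modules. Over regular
rings of characteristic $2$ it is contained in \cite{VB}. The same bound is known for
DG modules over a Koszul complex on a system of parameters, see \cite[5.1]{AIN}. The
sum of the terms of the complex in Example \ref{ex:IW} shows that (1) fails once
entries of two degrees are allowed.
\end{remark}

\begin{example}
The Koszul complex on $d$ variables gives equality in (1). For (2), recall from
\cite[5.6]{ABI} the square-zero matrix
\[
\begin{bmatrix}xy&-x^2\\y^2&-xy\end{bmatrix},
\]
which is contractible away from the origin. It gives equality for $d=2$. In
characteristic $2$, the tensor product of differential modules is a differential
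module under $\delta\otimes1+1\otimes\delta'$, and it is contractible when one factor
is. The product of $m$ copies of this example, in disjoint sets of variables, is
therefore pure of rank $2^m$, with $d=2m$.
\end{example}

Both parts of the theorem come from one computation.

\begin{lemma}\label{lem:periodic}
Let $\cP$ be a pure sequence with $t_i=i$ on a base $Z$ of dimension $n=d-1$. If
$\cZ_0$ has a non-zero global section, and $(1+y)[\cZ_0]=\beta y$ holds in $K(Z)$ for
some integer $\beta$, then $\beta\ge2^d$.
\end{lemma}

\begin{proof}
Since $(1-y)^{n+1}=0$, the element $1+y=2-(1-y)$ is invertible, and
\[
[\cZ_0]=\beta-\frac{\beta}{1+y}=\beta-\beta\sum_{j=0}^n\frac{(1-y)^j}{2^{j+1}}\,.
\]
For $z=(1,\dots,n)$ one has $p_z(0)=n!$ and $p_z(1)=\cdots=p_z(n)=0$. Thus
\ref{euler} gives
\[
\hchi(\cZ_0;z)=\beta\,n!\,\Big(1-\sum_{j=0}^n2^{-j-1}\Big)=\frac{\beta\,n!}{2^d}\,.
\]
On the other hand, parts (1) and (2) of Proposition \ref{prop:test}, applied to
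$\cdots\to\cP_2\to\cP_1\to\cZ_0\to0$, give $\hchi(\cZ_0;z)=\hh^0(\cZ_0;z)\ge n!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Take $\cP$ and $\alpha$ from Proposition \ref{prop:model}(2), on a base of dimension
$d-1$, and set $\cZ=\Ker\alpha$. The exact sequence
$0\to\cZ\to\cO^s\to\cZ(1)\to0$ and its dual give
\begin{equation}\label{eq:classes}
(1+y)[\cZ]=sy\qquad\text{and}\qquad(1+y)[\cZ^*]=s\,.
\end{equation}

(1) Here $\cZ$ has a non-zero section, so Lemma \ref{lem:periodic} applies with
$\beta=s$.

(2) Define a complex $\cM$ by
\[
\cM_i=\mathcal End(\cO^s)(-i)\qquad\text{and}\qquad
\partial_i(\phi)=\alpha\phi-(-1)^i\phi\alpha\,.
\]
In the fiber at any point there is a map $h$ with $\alpha h+h\alpha=1$, and
$\partial_i(\phi)=0$ then implies $\phi=\partial_{i+1}(h\phi)$. Thus $\cM$ is a pure
sequence with $t_i=i$.

The bundle $\cC=\Ker(\partial_0)$ consists of the endomorphisms that commute with
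$\alpha$, so the identity is a non-zero section of it. Locally, $\alpha$ and the
sections of $\cC$ have the block forms
\[
\begin{bmatrix}0&1\\0&0\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}\phi'&\phi''\\0&\phi'\end{bmatrix}.
\]
Restriction to $\cZ$ therefore gives an exact sequence
\[
0\longrightarrow\mathcal Hom(\cZ(1),\cZ)\longrightarrow\cC\longrightarrow
\mathcal End(\cZ)\longrightarrow0\,.
\]
It yields $[\cC]=(1+y)[\cZ][\cZ^*]$, so $(1+y)[\cC]=s^2y$ by \eqref{eq:classes}.
Lemma \ref{lem:periodic}, applied to $\cM$, now gives $s^2\ge2^d$.
\end{proof}

\end{document}
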